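\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\textnormal{in}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Universal bounds for the isotropic Landau equation]{Riesz potentials and universal bounds for the isotropic Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove pointwise bounds for the isotropic Landau equation in $\R^d$, with constants that do not depend on the solution. They hold for every very soft potential with $\gamma\geq-\max\{4,1+\frac d2\}$. In the Coulomb case in dimensions three and four they read $f\leq C/t$. The main observation is that a range of Riesz potentials of the solution decrease in time at every point. In dimensions $d\leq 5$ this is complemented by a weighted Fisher information estimate. As a consequence, every finite non-negative measure is the initial datum of a global classical solution.
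\end{abstract}

\maketitle

\section{Introduction and main result}

This paper is about non-negative solutions of
\begin{align}\label{eqn:iso}
\partial_t f=\dive\left(\int_{\R^d}|v-w|^{2+\gamma}\big[f(w,t)\nabla f(v,t)-f(v,t)\nabla f(w,t)\big]\,dw\right),
\end{align}
where $d\geq3$ and $\gamma\in[-d,-2)$. (The value $\gamma=-2$ gives the heat equation.) Inserting the projection onto $(v-w)^\perp$ in the integral turns \eqref{eqn:iso} into the homogeneous Landau equation with a very soft potential. Set
\[
a[f]:=f*|v|^{2+\gamma},\qquad h[f]:=\begin{cases}f*|v|^{\gamma}&\text{if }\gamma>-d,\\ f&\text{if }\gamma=-d.\end{cases}
\]
Then $-\Delta a[f]=\kappa h[f]$ for some $\kappa=\kappa(d,\gamma)>0$, and \eqref{eqn:iso} becomes
\begin{align}\label{eqn:nondiv}
\partial_tf=\dive\big(a[f]\nabla f-f\nabla a[f]\big)=a[f]\Delta f+\kappa\,h[f]f .
\end{align}
The question is whether the diffusion always prevails over the quadratic reaction term.

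The model is due to Krieger and Strain \cite{KS}. They studied radially decreasing solutions for $\gamma=-d=-3$ with a weakened reaction term, see also \cite{GKS}. Gualdani and Guillen treated such solutions with the full reaction term in \cite{GG16}. In \cite{GG22}, which is our starting point, they dropped the symmetry. Using Hardy's inequality they showed that $\|f(t)\|_{L^p}$ does not increase for $1\leq p\leq\frac{d+\gamma}{-2-\gamma}$, a range that is non-empty when $\gamma\geq-1-\frac d2$. From this they deduced a local $L^\infty$ bound when
\[
\gamma>\gamma_*:=-1-\tfrac32d+\tfrac12\sqrt{5d^2-4d+4}
\]
and $\fin\in L^1_2\cap L^p$ with $p>\frac{d}{d+2+\gamma}$. That bound depends on $\fin$, on the ball and on the time interval. Later Bowman and Ji \cite{BJ}, following Guillen and Silvestre \cite{GS}, proved that the Fisher information decreases when $d=3$ and $\gamma\in[-3,-2]$. They obtained global smooth solutions for bounded data with finite Fisher information and enough moments. As far as we know, $\gamma_*$ has not been improved for any $d\geq4$. Even for $d=3$, existence for rough data is mentioned in \cite{GGN} as not established.

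Here we enlarge the range of $\gamma$ in every dimension $d\geq4$, and we remove the dependence on the data in every dimension $d\geq3$.

By a \emph{solution on $[0,T]$} we mean a continuous function $f\geq0$ on $\R^d\times[0,T]$, with $\fin:=f(\cdot,0)\not\equiv0$, which solves \eqref{eqn:nondiv} classically for $t>0$ and satisfies
\begin{align}\label{eqn:class}
\sup_{[0,T]}\int_{\R^d}f\,dv<\infty,\qquad \int_0^T\!\!\int_{\R^d}a[f]f\,dvdt<\infty .
\end{align}
Condition \eqref{eqn:class} holds in the setting of \cite{GG22}, where $a[f]$ is bounded. We call $f$ \emph{rapidly decaying} if $\la{v}^kf$ is bounded for every $k$, where $\la v=(1+|v|^2)^{1/2}$. These assumptions are only used qualitatively.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\gamma\in[-d,-2)$ satisfy
\begin{align}\label{eqn:range}
\gamma\geq-\max\left\{4,\;1+\tfrac d2\right\}.
\end{align}
Let $f$ be a solution of \eqref{eqn:iso} on $[0,T]$, assumed to be rapidly decaying if $\gamma<-1-\frac d2$. There is $C=C(d,\gamma)$ such that the following holds for all $v\in\R^d$ and $t\in(0,T]$.
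\begin{enumerate}
\item If $0<m\leq d+\gamma$, the potential $\int f(w,t)|v-w|^{-m}dw$ is non-increasing in time.
\item We have
\begin{align}\label{eqn:universal}
h[f](v,t)\leq\frac Ct,\qquad f(v,t)\leq\frac Ct\,\big(t\,a[f](v,t)\big)^{-\frac{d+\gamma}2}.
\end{align}
\item Let $M=\|\fin\|_{L^1}$ and $\ell(t)=(Mt)^{1/|\gamma|}$, and let $R_0$ be any radius with $\int_{B_{R_0}}\fin>M/2$. Then
\begin{gather}
C^{-1}M\big(\ell(t)+R_0+|v|\big)^{2+\gamma}\leq a[f](v,t)\leq CM\ell(t)^{2+\gamma},\label{eqn:a bounds}\\
f(v,t)\leq\frac{CM}{\ell(t)^d}\left(1+\frac{R_0+|v|}{\ell(t)}\right)^{\frac{|2+\gamma|(d+\gamma)}2}.\label{eqn:f bound}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:existence}
Let $d,\gamma$ be as in Theorem \ref{thm:main}, and let $\fin$ be a non-negative measure of mass $M\in(0,\infty)$. There is a non-negative classical solution of \eqref{eqn:nondiv} on $\R^d\times(0,\infty)$, smooth in $v$, which has mass $M$ at all times, satisfies \eqref{eqn:universal}--\eqref{eqn:f bound}, and converges narrowly to $\fin$ as $t\to0$.
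\end{cor}

The table compares the thresholds. Our endpoints are included.
\[
\begin{array}{c|cccccc}
d&3&4&5&6&10&d\to\infty\\ \hline
\gamma_*\text{ in \cite{GG22}}&-2.46&-2.88&-3.28&-3.68&-5.23&\sim-0.38\,d\\
\text{Theorem \ref{thm:main}}&-3&-4&-4&-4&-6&\sim-0.5\,d
\end{array}
\]
Thus all very soft potentials are covered for $d=3$ and $d=4$. In particular, rapidly decaying solutions of $\partial_tf=(-\Delta)^{-1}f\,\Delta f+f^2$ in these dimensions obey
\[
\|f(t)\|_{L^\infty(\R^d)}\leq C/t
\]
with an absolute constant. The powers of $t$ in the theorem are optimal (Remark \ref{rem:sharp}). For $d\geq5$, the values of $\gamma$ below \eqref{eqn:range} are not settled here.

To describe the proof we fix some notation. We write $a$ and $h$ for $a[f]$ and $h[f]$, and
\[
\beta:=-2-\gamma\in(0,d-2],\qquad N:=d-\beta\geq2,\qquad \alpha(z):=|z|^{-\beta}.
\]
In double integrals $z=v-w$, and a star means evaluation at $w$. Positive constants $c,C$ depend only on $d$ and $\gamma$ unless we say otherwise. For $R>0$ let
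\begin{gather*}
a_R(x,t):=\int_{\R^d}\frac{f(w,t)\,dw}{(R^2+|x-w|^2)^{\beta/2}},\qquad \mu_R(x,t):=R^{-\beta}\int_{B_R(x)}f(w,t)\,dw,\\
A(t):=a_1(0,t)=\int_{\R^d}f\la v^{-\beta}dv .
\end{gather*}

The equation has two scaling symmetries. They reduce Theorem \ref{thm:main} to a bound near $v=0$, at a fixed small time $\delta$, for solutions with $A(0)=1$. No moments are needed for this. What has to be excluded is that $\mu_r$ is of order one at very small scales $r$.

When $\gamma\geq-1-\frac d2$ we may take $m=\beta$ in part (1), so
\[
\partial_t\,a[f]\leq0\quad\text{at every point.}
\]
The dissipation in this inequality makes $\mu_r$ small. The remaining cases have $d\leq5$ and $\beta\leq2$, and there we use a weighted Fisher information. At both endpoints, $\gamma=-1-\frac d2$ and $\gamma=-4$, the controlled quantity is critical for the parabolic scaling. This is why we need its dissipation and not just its boundedness.

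From linear theory we use the maximum principle, Schauder theory, and two results of Krylov and Safonov \cite{KrSa}. Let $\Lambda^{-1}\leq\tilde a\leq\Lambda$, $|\tilde h|\leq\Lambda$ and $r\leq1$, and let $g\geq0$ be a classical solution of $\partial_tg=\tilde a\Delta g+\tilde hg$ in $B_{2r}\times(-4r^2,0]$. The \emph{H\"older estimate} says that $|g(x,t)-g(0,0)|\leq C((|x|+|t|^{1/2})/r)^{\theta}\sup g$. The \emph{Harnack inequality} says that $g\leq Cg(0,0)$ in $B_r\times[-2r^2,-r^2]$. Here $C,\theta>0$ depend only on $d$ and $\Lambda$.

\subsection{Brief background on smoothing for the Landau equation}
For very soft potentials, control of $f$ in $L^p$ with $p>\frac d{d+2+\gamma}$ leads to $L^\infty$ bounds \cite{Sil,GG19}. Guillen and Silvestre \cite{GS} supplied such control in $\R^3$ by proving that the Fisher information decreases. Other dimensions are discussed in \cite{Vil}. The Fisher information bounds the $L^{d/(d-2)}$ norm, which meets the above condition only if $\gamma>-4$.

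Instantaneous generation of Fisher information was shown by Ji \cite{JiD} and by Desvillettes, Golding, Gualdani and Loher \cite{DGGL}, under entropy and moment assumptions. Recently Xu \cite{Xu} bounded solutions of the Landau--Coulomb equation at positive times in terms of mass, energy and entropy alone. That proof starts from a Riccati inequality for a Fisher information with a decaying weight. Cabrera, Gualdani and Guillen \cite{CGG} showed that the Landau--Coulomb diffusion, without the reaction term, regularizes faster than the heat equation. A bound like $f\leq C/t$ for all times is impossible for the full Landau equation, since Maxwellians are stationary. It is also false for \eqref{eqn:iso} if the notion of solution is too weak: Gismondi, Golding and Novack \cite{GGN} constructed non-trivial stationary generalized solutions in $L^p(\R^3)$ for $p<6/5$.

Sections \ref{sec:even} and \ref{sec:Fisher} owe several ideas to these works. The use of the evenness of $f(v)f(w)$ in $v-w$, through an inequality on the sphere, is from \cite{GS}, and was applied to \eqref{eqn:iso} in \cite{BJ}. A decaying weight, compared with a weight attached to the pair $(v,w)$, is used in \cite{Xu}. The choice of points in Section \ref{sec:blowup} is a standard device for universal bounds, see \cite{PQS}. To our knowledge the monotonicity of Riesz potentials is new.

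\subsection{Outline}
Section \ref{sec:Riesz} proves part (1) of Theorem \ref{thm:main}. Section \ref{sec:a} draws the consequences for $\gamma\geq-1-\frac d2$. Sections \ref{sec:even} and \ref{sec:Fisher} treat $d\leq5$ and $\gamma\geq-4$. The two cases meet in Section \ref{sec:blowup}, where parts (2) and (3) are proved. Section \ref{sec:existence} proves Corollary \ref{cor:existence}.

\section{Monotonicity of Riesz potentials}\label{sec:Riesz}

In this section $\gamma\in[-d,-2)$ is arbitrary. For $\phi\in C^2_c$, integration by parts gives $\frac d{dt}\int f\phi=\int f(a\Delta\phi+2\nabla a\cdot\nabla\phi)$. Symmetrizing the last term in $v$ and $w$, we find
\begin{align}\label{eqn:weak}
\frac d{dt}\int f\phi\,dv=\iint ff_*\,\alpha(z)\left[\Delta\phi-\beta\,\frac{z\cdot(\nabla\phi-\nabla\phi_*)}{|z|^2}\right]dvdw .
\end{align}
The bracket is bounded by $C\|D^2\phi\|_{L^\infty}$. By \eqref{eqn:class} and dominated convergence, the time-integrated form of \eqref{eqn:weak} extends to every $\phi\in C^2$ that is bounded together with its first two derivatives. For such $\phi$ the function $t\mapsto\int f\phi$ is absolutely continuous on $[0,T]$. In particular mass is conserved.

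\begin{lemma}\label{lem:Riesz}
Let $m,R>0$ and $\psi(v)=(R^2+|v|^2)^{-\frac m2-1}$. Then
\begin{align}\label{eqn:Riesz}
\begin{split}
-\frac1m\frac d{dt}\int\frac{f\,dv}{(R^2+|v|^2)^{m/2}}
&=\int af\psi\left[d+\gamma-m+\frac{(m+2)R^2}{R^2+|v|^2}\right]dv\\
&\quad+\frac\beta2\iint ff_*\,\alpha(z)\,\Theta\,dvdw,
\end{split}
\end{align}
where
\[
\Theta:=\frac{(\psi-\psi_*)(|w|^2-|v|^2)}{|v-w|^2}\qquad\text{satisfies}\qquad 0\leq\Theta\leq2(m+2)(\psi+\psi_*).
\]
\end{lemma}

\begin{proof}
For $\phi=(R^2+|v|^2)^{-m/2}$ we have
\[
\nabla\phi=-m\psi v,\qquad\Delta\phi=-m\psi\left[d-2-m+\frac{(m+2)R^2}{R^2+|v|^2}\right].
\]
Since $\psi v-\psi_*w=\frac12(\psi+\psi_*)(v-w)+\frac12(\psi-\psi_*)(v+w)$,
\[
-\frac{z\cdot(\nabla\phi-\nabla\phi_*)}{|z|^2}=\frac m2(\psi+\psi_*-\Theta).
\]
Insert these in \eqref{eqn:weak}. By symmetry $\frac12(\psi+\psi_*)$ may be replaced by $\psi$. As $d-2-\beta=d+\gamma$, we obtain \eqref{eqn:Riesz}.

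We have $\Theta\geq0$ because $\psi$ is radially decreasing. For the upper bound suppose $|v|<|w|$, and let $s=(R^2+|v|^2)^{1/2}<s_*$. Then $|z|\geq s_*-s$ and $\psi-\psi_*\leq(m+2)\psi\,(s_*-s)/s_*$. Hence $\Theta\leq(m+2)\psi\,(s_*+s)/s_*\leq 2(m+2)\psi$.
\end{proof}

If $m\leq d+\gamma$, the right side of \eqref{eqn:Riesz} is non-negative. Translating, and letting $R\to0$ by monotone convergence, we obtain part (1) of Theorem \ref{thm:main}. Note that \eqref{eqn:range} was not used.

Taking $m=\beta$ in the lemma we also get, for every $\gamma$,
\begin{align}\label{eqn:speed}
|\partial_ta_R(x,t)|\leq C\int af\,(R^2+|v-x|^2)^{-\frac\beta2-1}dv .
\end{align}
We record two elementary bounds for later use:
\begin{align}\label{eqn:elementary}
a(x,t)\geq a_1(x,t)\geq c\la x^{-\beta}A(t),\qquad a_R(x,t)\leq C\left(\frac{\la x}R\right)^\beta A(t)\quad\text{if }R\leq\la x .
\end{align}
They follow from $\la{x-w}\leq\sqrt2\la x\la w$ and $\la w\leq\frac{\la x}R(R+|x-w|)$.

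The restriction $m\leq d+\gamma$ is needed for the sign in \eqref{eqn:Riesz}. Indeed, $\Theta$ vanishes when $|v|=|w|$. So the right side is negative if $m>d+\gamma$, $R$ is small, and $f$ is a smooth radial density concentrated close enough to the unit sphere. This says nothing against the other conclusions of the theorem.

\begin{problem}
Decide whether \eqref{eqn:universal} holds when $d\geq5$ and $-d\leq\gamma<-\max\{4,1+\frac d2\}$.
\end{problem}

\section{Controlling the diffusion coefficient}\label{sec:a}

Throughout this section $\gamma\geq-1-\frac d2$, that is, $\beta\leq d+\gamma$. Thus $\gamma>-d$, and $a$, $a_R$, $A$ are non-increasing in time. We first show that $a$ becomes bounded, and that it does not drop too fast.

\begin{prop}\label{prop:a}
There is $\delta=\delta(d,\gamma)\in(0,1]$ such that every solution on $[0,\delta]$ with $A(0)=1$ satisfies
\[
\tfrac12\leq A(t)\leq1,\qquad a(x,t)\leq C\la x^2\,t^{-\frac\beta{2+\beta}}\qquad\text{for }x\in\R^d,\ t\in(0,\delta].
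\]
\end{prop}

\begin{proof}
The constants in this proof do not depend on $\delta\leq1$. On $B_r(x)$ we have $a\geq2^{-\beta}\mu_r(x)$. So Lemma \ref{lem:Riesz}, centered at $x$ with $m=\beta$ and $R=r$, gives
\[
-\partial_ta_r(x,t)\geq c\,r^{-\beta-2}\int_{B_r(x)}af\,dv\geq c\,r^{-2}\mu_r(x,t)^2 .
\]
Integrating in time and using the Cauchy--Schwarz inequality,
\[
\frac2t\int_{t/2}^t\mu_r(x,s)\,ds\leq Cr\left(\frac{a(x,t/2)}t\right)^{1/2}.
\]
Fix $R\leq\la x$. Splitting $B_R(x)$ into dyadic annuli shows that $a\leq C\sum_{j\geq0}\mu_{2^{-j}R}+Ca_R$. We average this over $(t/2,t)$, and use the monotonicity of $a$, \eqref{eqn:elementary} and $A\leq1$:
\begin{align*}
a(x,t)&\leq CR\left(\frac{a(x,t/2)}t\right)^{1/2}+C\left(\frac{\la x}R\right)^\beta\\
&\leq\frac14a(x,t/2)+\frac{CR^2}t+C\left(\frac{\la x}R\right)^\beta .
\end{align*}
Iterate with $R$ fixed. The remainder $4^{-n}a(x,2^{-n}t)\leq4^{-n}a(x,0)$ tends to zero, so $a(x,t)\leq CR^2/t+C(\la x/R)^\beta$. The choice $R=\la xt^{1/(2+\beta)}$ gives the bound on $a$.

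Now \eqref{eqn:speed} yields $|A'(t)|\leq Ct^{-\beta/(2+\beta)}$, which is integrable at $0$. Hence $A\geq\frac12$ if $\delta$ is small.
\end{proof}

In the rest of the section $f$ and $\delta$ are as in Proposition \ref{prop:a}. The next lemma uses the term $\Theta$. At the endpoint $\beta=d+\gamma$, it is the only term in the integrands of \eqref{eqn:Riesz} that does not vanish away from the origin as $R\to0$.

\begin{lemma}\label{lem:h}
For every $x\in B_1$ we have $\int_{\delta/4}^\delta h(x,t)\,dt\leq C$.
\end{lemma}

\begin{proof}
For $t\in[\delta/4,\delta]$ we know that $c\leq a_1(x,t)\leq a(x,t)\leq C$. So we can fix $r_1=r_1(d,\gamma)>0$ such that
\[
\int_{|w-x|\geq2r_1}\frac{f(w,t)}{|w-x|^\beta}\,dw\geq a_1(x,t)-(2r_1)^\beta a(x,t)\geq c .
\]
Integrate \eqref{eqn:Riesz}, centered at $x$ and with $m=\beta$, over $[\delta/4,\delta]$. Keep only the term with $\Theta$, and let $R\to0$ using Fatou's lemma. If $|v-x|\leq r_1$ and $|w-x|\geq2r_1$, the limiting kernel satisfies $\alpha\Theta\geq c|v-x|^{-\beta-2}|w-x|^{-\beta}$. Therefore
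\[
\int_{\delta/4}^\delta\int_{B_{r_1}(x)}\frac{f(v,t)}{|v-x|^{\beta+2}}\,dvdt\leq Ca(x,\delta/4)\leq C .
\]
The remaining part of $h(x,t)$ is at most $r_1^{-2}a(x,t)\leq C$.
\end{proof}

\begin{prop}\label{prop:small}
For every $\varepsilon>0$ there is $r_\varepsilon=r_\varepsilon(d,\gamma)>0$ such that $\mu_r\leq\varepsilon$ in $B_1\times[\delta/2,\delta]$ for all $r\leq r_\varepsilon$.
\end{prop}

\begin{proof}
Fix $(x,t)$ in this set and an integer $n\geq1$. Consider the $n^2$ intervals $(t-2\tau,t-\tau)$ with $\tau=2^{-j}\delta/(8n)$ and $0\leq j<n^2$. They are disjoint and lie in $[\delta/4,\delta]$. By Lemma \ref{lem:h}, one of them contains a time $s$ with
\[
h(x,s)\leq\frac C{n^2\tau}.
\]
Let $R^2=n\tau\leq1$. Since $|z|^{-\beta}-(R^2+|z|^2)^{-\beta/2}\leq\frac\beta2R^2|z|^{-\beta-2}$,
\[
a(x,s)-a_R(x,s)\leq\tfrac\beta2R^2h(x,s)\leq C/n .
\]
For times in $[s,t]$, Proposition \ref{prop:a} gives $a(v)\leq CR^{-2}(R^2+|v-x|^2)$. By \eqref{eqn:speed}, $|\partial_ta_R(x,\cdot)|\leq CR^{-2}a_R(x,\cdot)\leq CR^{-2}$ there, and so
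\[
a_R(x,s)-a_R(x,t)\leq C\tau R^{-2}=C/n .
\]
Because $a(x,t)\leq a(x,s)$, the last two displays give $a(x,t)-a_R(x,t)\leq C/n$.

The kernel of $a-a_R$ is non-negative, and it is at least $(1-2^{-\beta/2})r^{-\beta}$ on $B_r$ whenever $r\leq R$. Hence $\mu_r(x,t)\leq C/n$ for all $r\leq R$. Since $R^2\geq2^{-n^2}\delta/8$, it only remains to take $n$ large.
\end{proof}

\section{Some inequalities for even functions}\label{sec:even}

In this section and the next, $3\leq d\leq5$ and $0<\beta\leq\min\{2,d-2\}$. This includes all cases of \eqref{eqn:range} not covered by Section \ref{sec:a}.

The first lemma is a non-sharp form of the inequality on the sphere from \cite{GS}. A better constant is given in \cite{JiS}. The version we need has a short proof, which we include.

\begin{lemma}\label{lem:sphere}
Let $U$ be smooth and even on $\Sp$. Let $F=e^U$, and let $\eta$ and $X$ be the gradient and Hessian of $U$ on the sphere. Then
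\[
\int_{\Sp}F|X|^2\geq\frac{d+2}2\int_{\Sp}F|\eta|^2 .
\]
\end{lemma}

\begin{proof}
The function $g=\sqrt F$ is even, and the first non-zero eigenvalue of $-\Delta$ on even functions is $2d$. By Bochner's formula,
\[
\int|\nabla^2g|^2=\int(\Delta g)^2-(d-2)\int|\nabla g|^2\geq(d+2)\int|\nabla g|^2.
\]
In terms of $U$, this says $\int F|X+\frac12\eta\otimes\eta|^2\geq(d+2)\int F|\eta|^2$. Next,
\[
F^{-1}\dive(F|\eta|^2\eta)=|\eta|^2\tr X+2X(\eta,\eta)+|\eta|^4 ,
\]
and therefore
\[
2|X|^2-\left|X+\tfrac12\eta\otimes\eta\right|^2+\frac{\dive(F|\eta|^2\eta)}{2F}=\left|X+\tfrac14|\eta|^2\,\mathrm{Id}\right|^2+\frac{5-d}{16}|\eta|^4\geq0 .
\]
Multiply by $F$ and integrate.
\end{proof}

\begin{prop}\label{prop:coercive}
There is $c_0=c_0(d,\gamma)\in(0,1)$ with the following property. Let $U$ be smooth and even on $\R^d$ and let $F=e^U$. Let $\chi\in C_c^\infty(\R^d)$ be radial, non-negative and constant near $0$. Then
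\begin{align*}
-\int\chi F\,D^2U(\nabla\alpha,\nabla U)\,dz&\leq\int\chi\alpha F\left[(1-c_0)|D^2U|^2-c_0\frac{|\nabla U|^2}{|z|^2}\right]dz\\
&\quad+\int|\nabla\chi|\,\alpha F\,\frac{|\nabla U|^2}{|z|}\,dz .
\end{align*}
\end{prop}

\begin{proof}
Write $z=r\sigma$ with $\sigma\in\Sp$. Let $q=r\partial_rU$ and $\eta=\nabla_\sigma U$, so that $r\nabla U=q\sigma+\eta$. The radial, mixed and tangential blocks of $r^2D^2U$ are
\[
y=r^2\partial_r^2U,\qquad b=\nabla_\sigma q-\eta=r\partial_r\eta-\eta,\qquad Y=\nabla^2_\sigma U+q\,\mathrm{Id}.
\]
Since $\nabla U(0)=0$, the quantities $q,\eta,y,b,Y$ are all $O(r^2)$. Set $d\nu=\chi Fr^{N-5}drd\sigma$. Then
\[
\int\chi F\big[\alpha|D^2U|^2+D^2U(\nabla\alpha,\nabla U)\big]dz=\int Z_0\,d\nu,
\]
where
\[
Z_0:=y^2+2|b|^2+|Y|^2-\beta(yq+b\cdot\eta).
\]
This quadratic form is not positive, and we correct it with two others. First, Lemma \ref{lem:sphere} gives
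\[
\int Z_1\,d\nu\geq0,\qquad Z_1:=|Y-q\,\mathrm{Id}|^2-\tfrac{d+2}2|\eta|^2 .
\]
For the second one we compute
\begin{align*}
r^{5-N}\partial_r\big(r^{N-4}F|\eta|^2\big)&=F\big[(N-2)|\eta|^2+2b\cdot\eta+q|\eta|^2\big],\\
\dive_\sigma(Fq\eta)&=F\big[q\tr Y-(d-1)q^2+b\cdot\eta+|\eta|^2+q|\eta|^2\big].
\end{align*}
The cubic terms cancel in the difference, which equals $FZ_2$ with
\[
Z_2:=(d-1)q^2-q\tr Y+b\cdot\eta+(N-3)|\eta|^2 .
\]
There is no boundary term at $r=0$ because $r^{N-4}|\eta|^2=O(r^N)$. Hence
\[
\int Z_2\,d\nu=-\int\partial_r\chi\;r^{N-4}F|\eta|^2\,drd\sigma\leq\int|\nabla\chi|\,\alpha F\frac{|\nabla U|^2}{|z|}\,dz .
\]
Finally,
\begin{align*}
Z_0-\tfrac12Z_1+Z_2&=\left[y^2-\beta yq+\tfrac{d-1}2q^2\right]+\tfrac12|Y|^2\\
&\quad+\left[2|b|^2-(\beta-1)\,b\cdot\eta+\left(\tfrac{d+2}4+N-3\right)|\eta|^2\right].
\end{align*}
The first bracket is positive definite because $\beta^2\leq2(d-2)<2(d-1)$. So is the second, because $\frac{d+2}4+N-3\geq\frac14$ and $(\beta-1)^2\leq1<2$. Thus the right side is at least $c_0(r^4|D^2U|^2+r^2|\nabla U|^2)$. Integrating against $d\nu$ proves the proposition.
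\end{proof}

\section{Generation of Fisher information}\label{sec:Fisher}

We begin with a qualitative lemma that justifies the computations of this section. It is valid for all $d\geq3$ and $\gamma\in[-d,-2)$.

\begin{lemma}\label{lem:qualitative}
Let $f$ be a rapidly decaying solution on $[0,T]$ and let $t_0\in(0,T)$. On $\R^d\times[t_0,T]$, the function $f$ is smooth and positive, and all its derivatives decay rapidly. So does the product of $f$ with any polynomial in the derivatives of $\log f$.
\end{lemma}

\begin{proof}
Here constants may depend on $f$ and $t_0$. Decay and conservation of mass give $c\la v^{-\beta}\leq a\leq C\la v^{-\beta}$ and $h\leq C$. Hence
\[
g(y,s):=f(x+\la x^{-\beta/2}y,\,t+s),\qquad|y|\leq1,\quad -t_0/2\leq s\leq0,
\]
solves a uniformly parabolic equation, with constants independent of $x\in\R^d$ and $t\geq t_0$. By the H\"older estimate, the local H\"older norms of $f$ decay rapidly. By convolution, the local H\"older norms of $\la v^\beta a$ and $h$ are bounded, so Schauder estimates apply. Iterating, all derivatives of $f$ decay rapidly. Positivity follows from the strong maximum principle.

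Let $P$ be the Taylor polynomial of $g$ at $(0,0)$ of degree $n-1$. For small $r$, the Harnack inequality gives $|P|\leq C(g(0,0)+r^n)$ on $B_r\times[-2r^2,-r^2]$. All norms on polynomials of a given degree are equivalent, so $r^k|D_y^kg(0,0)|\leq C(g(0,0)+r^n)$ for $k<n$. With $r=c\,g(0,0)^{1/n}$ we get
\[
|D^kf|\leq C\la v^{k\beta/2}f^{1-k/n}.
\]
As $n$ is arbitrary, the last claim follows. Time derivatives of $\log f$ are handled through the equation.
\end{proof}

Let $f$ be rapidly decaying. Put $p=\nabla\log f$, $H=D^2\log f$ and $\omega=\la v^{-\beta-2}$, and define for $t>0$
\[
I:=\int\omega f|p|^2dv,\qquad J:=\int\omega af|H|^2dv,\qquad P_k:=\int\omega af\la p^kdv .
\]
The next estimate keeps the full coefficient $a$ in the dissipation. For this reason it needs no upper bound on $a$.

\begin{prop}\label{prop:Fisher}
For $t>0$ we have $I'+c\,(J+P_4)\leq CP_0$.
\end{prop}

\begin{proof}
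Let $V=ap-\nabla a$, so that $\partial_tf=\dive(fV)$ and $\partial_t\log f=\dive V+V\cdot p$. With summation over repeated indices,
\[
I'=\int\omega|p|^2\dive(fV)+2\int\omega fp_i\,\partial_i(\partial_jV_j+V_jp_j).
\]
Integrate by parts in the first integral and in the term with $\partial_j\partial_iV_j$. After cancellations,
\begin{align}\label{eqn:I'}
I'=-2\int f\,(\omega H_{ij}+p_i\partial_j\omega)\,\partial_iV_j-\int f|p|^2\,V\cdot\nabla\omega .
\end{align}
Here, with $\xi:=p-p_*$,
\[
\partial_iV_j=aH_{ij}+\Gamma_{ij},\qquad\Gamma_{ij}:=p_j\partial_ia-\partial_{ij}a=\int\partial_i\alpha(z)\,\xi_jf_*\,dw .
\]

\emph{Step 1: nearby pairs.} Let $F=ff_*$ and $\bar\omega=\omega(\frac{v+w}2)$. We have $|\nabla\omega|+|D^2\omega|\leq C\omega$. So for $|z|\leq1$ the weights $\omega,\omega_*,\bar\omega$ are comparable and differ by at most $C|z|\bar\omega$. In particular
\[
\iint_{|z|\leq1}\bar\omega\alpha F(|p|+|p_*|)^k\leq CP_k .
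\]
Fix a radial cutoff $0\leq\chi(z)\leq1$, equal to $1$ near $0$, with support in $B_1$ so small that
\begin{align}\label{eqn:chi}
(1-c_0)\,\bar\omega\leq(1-\tfrac{c_0}2)\min\{\omega,\omega_*\}\qquad\text{whenever }\chi(z)\neq0 .
\end{align}
This choice depends only on $d$ and $\gamma$. Define
\[
W:=\iint\chi\,\bar\omega\,\alpha F\,\frac{|\xi|^2}{|z|^2}\,dvdw .
\]
The kernel $(1-\chi)\nabla\alpha$ and its gradient are bounded by $C\alpha$. Using $p_*f_*=\nabla f(w)$ and integrating by parts in $w$, we obtain
\begin{align}\label{eqn:Gamma}
\left|\Gamma_{ij}-\int\chi\,\partial_i\alpha\;\xi_jf_*\,dw\right|\leq Ca\la p .
\end{align}
Now let $\Psi_2=|p|^2\nabla\omega$ and $\Psi_3=\omega|p|^2p$. For $|z|\leq1$ and $k=2,3$,
\[
|\Psi_k-\Psi_{k*}|\leq C\bar\omega\big(|\xi|(|p|+|p_*|)^{k-1}+|z||p|^k\big).
\]
Since $\chi\nabla\alpha$ is odd and $|\nabla\alpha|=\beta\alpha/|z|$, it follows that
\begin{align}\label{eqn:drift}
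\begin{split}
\left|\int f\,\Psi_k\cdot\nabla a\right|&\leq\frac12\left|\iint\chi F\,\nabla\alpha\cdot(\Psi_k-\Psi_{k*})\right|+CP_k\\
&\leq C(WP_{2k-2})^{1/2}+CP_k .
\end{split}
\end{align}

\emph{Step 2: the error terms.} Let $\mathcal E:=((J+W)P_2)^{1/2}+P_3$. By \eqref{eqn:Gamma}, \eqref{eqn:drift} with $k=2$, and the Cauchy--Schwarz inequality, all terms of \eqref{eqn:I'} that contain $\nabla\omega$ are bounded by $C\mathcal E$. In the remaining term we use \eqref{eqn:Gamma} and symmetrize:
\[
I'\leq-2J-\iint\chi F\,(\omega H+\omega_*H_*)(\nabla\alpha,\xi)+C\mathcal E .
\]
Replacing $\omega$ and $\omega_*$ by $\bar\omega$ costs at most $C\iint\chi\bar\omega\alpha F(|H|+|H_*|)|\xi|\leq C\mathcal E$. Thus
\begin{align}\label{eqn:I' 2}
I'\leq-2J-\iint\chi\,\bar\omega F\,(H+H_*)(\nabla\alpha,\xi)+C\mathcal E .
\end{align}

\emph{Step 3: the main term.} Write $v=x+\frac z2$ and $w=x-\frac z2$, so that $dvdw=dxdz$. For fixed $x$ the function $U(z)=\log F$ is even, with $\nabla U=\frac12\xi$ and $D^2U=\frac14(H+H_*)$. Apply Proposition \ref{prop:coercive}, multiply by $8\omega(x)$ and integrate in $x$. Since $8|D^2U|^2\leq|H|^2+|H_*|^2$, \eqref{eqn:chi} gives
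\[
-\iint\chi\,\bar\omega F\,(H+H_*)(\nabla\alpha,\xi)\leq(2-c_0)J-2c_0W+CP_2 .
\]
Together with \eqref{eqn:I' 2}, Young's inequality and $P_2\leq P_3$, this yields
\begin{align}\label{eqn:I' 3}
I'+c\,(J+W)\leq CP_3 .
\end{align}

\emph{Step 4: the quartic term.} Using $fp=\nabla f$ and \eqref{eqn:drift} with $k=3$,
\[
\int\omega af|p|^4=-\int f\dive(a\Psi_3)\leq C\big((J+W)P_4\big)^{1/2}+CP_3 .
\]
Hence $P_4\leq C(J+W+P_3)$, and \eqref{eqn:I' 3} becomes $I'+c(J+P_4)\leq CP_3$. We conclude with $P_3\leq\varepsilon P_4+C_\varepsilon P_0$.
\end{proof}

The following Nash-type inequalities close the estimate. This is where the exponent of $\omega$ matters.

\begin{lemma}\label{lem:Nash}
We have $I^2\leq CP_4$, and $P_0\leq C\varepsilon^4P_4+C\varepsilon^{-2}A^2$ for all $\varepsilon\in(0,1]$.
\end{lemma}

\begin{proof}
Since $\beta\leq2$, we have $\int\omega\la v^\beta f=\int\la v^{-2}f\leq A$. By \eqref{eqn:elementary}, $\int\omega f/a\leq C$. The first claim then follows from the Cauchy--Schwarz inequality.

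For the second, let $K(z)=z\,(|z|^{-\beta}-\varepsilon^{-\beta})_+$. Then $|K|\leq\varepsilon\alpha$ and $\dive K=(N\alpha-d\varepsilon^{-\beta})\mathbf 1_{B_\varepsilon}$. So $N\alpha\leq\dive K+d\min\{\alpha,\varepsilon^{-\beta}\}$, and therefore $Na\leq\dive(K*f)+Ca_\varepsilon$. Multiply by $\omega f$, integrate by parts and use \eqref{eqn:elementary}:
\[
NP_0\leq C\varepsilon P_1+C\varepsilon^{-\beta}A^2 .
\]
By Young's inequality, the first term on the right is at most $P_0+C\varepsilon^4P_4$. Since $N\geq2$ and $\beta\leq2$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:critical}
There is $\delta=\delta(d,\gamma)\in(0,1]$ such that every rapidly decaying solution on $[0,\delta]$ with $A(0)=1$ satisfies
\[
c\leq a\leq C\ \text{ in }B_1\times[\delta/2,\delta],\qquad\int_{\delta/2}^\delta\int_{B_1}f^{\frac{d+2}N}\,dvdt\leq C .
\]
\end{prop}

\begin{proof}
Let $[0,t_*]\subset[0,\delta]$ be the largest such interval on which $A\leq2$. Proposition \ref{prop:Fisher} and Lemma \ref{lem:Nash}, with a fixed small $\varepsilon$, give on $(0,t_*]$
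\[
I'+c\,(J+P_4+I^2)\leq C,
\]
with constants independent of $\delta\leq1$. This Riccati inequality implies $I(t)\leq C/t$, and then by integration
\begin{align}\label{eqn:generation}
I(t)+\int_{t/2}^t(J+P_4)\,ds\leq\frac Ct .
\end{align}
Lemma \ref{lem:Nash} with $\varepsilon=t^{1/3}$ now gives $\int_{t/2}^tP_0\,ds\leq Ct^{1/3}$. By \eqref{eqn:speed} we have $|A'|\leq CP_0$. Summing over dyadic intervals, $|A(t)-1|\leq Ct^{1/3}$ on $[0,t_*]$. If $\delta$ is small, it follows that $t_*=\delta$ and $\frac12\leq A\leq\frac32$. The lower bound on $a$ then comes from \eqref{eqn:elementary}.

Let $g=\sqrt f$. We have $|\nabla g|^2=\frac14f|p|^2$ and $|D^2g|^2\leq Cf(|H|^2+|p|^4)$. Also $\omega a\geq c$ in $B_3$. So \eqref{eqn:generation} and the bound on $A$ give
\[
\sup_{[\delta/2,\delta]}\|g\|_{H^1(B_3)}^2+\int_{\delta/2}^\delta\|g\|^2_{H^2(B_3)}\,dt\leq C .
\]
For $x\in B_1$, Hardy's inequality and $\beta\leq2$ imply
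\[
a(x,t)\leq\int_{B_1(x)}\frac{g^2}{|v-x|^2}\,dv+Ca_1(x,t)\leq C\|g\|^2_{H^1(B_3)}+CA(t)\leq C .
\]
Finally let $q=\frac{2(d+2)}{d-2}$. The embedding $H^{1+2/q}(B_3)\subset L^q(B_3)$ and interpolation give $\|g\|^q_{L^q}\leq C\|g\|^2_{H^2}\|g\|_{H^1}^{q-2}$. Thus $\int_{\delta/2}^\delta\int_{B_1}f^{\frac{d+2}{d-2}}\leq C$. This is enough, because $N\geq d-2$.
\end{proof}

\section{The blow up argument}\label{sec:blowup}

We return to the full range \eqref{eqn:range}. Let $\delta$ be given by Proposition \ref{prop:a} if $\gamma\geq-1-\frac d2$, and by Proposition \ref{prop:critical} otherwise. Let $f$ be a solution on $[0,\delta]$ as in Theorem \ref{thm:main}, with $A(0)=1$. In both cases
\begin{align}\label{eqn:elliptic}
c\leq a\leq C\qquad\text{in }Q:=B_1\times(\delta/2,\delta].
\end{align}
Define on $\overline Q$
\[
\rho(v,t):=\min\big\{1-|v|,\ (t-\delta/2)^{1/2}\big\},\qquad G:=\rho^Nf .
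\]
The next lemma says that each large value of $G$ produces a definite amount of concentration.

\begin{lemma}\label{lem:concentration}
There is $\lambda=\lambda(d,\gamma)\in(0,1)$ with the following property. If $4^N\leq K\leq\max_{\overline Q}G$, there are a radius $r\leq K^{-1/N}$ and a cylinder $Q_K=B_{\lambda r}(v_0)\times(t_0-\lambda^2r^2,t_0]\subset Q$ in which
\[
f\geq\tfrac12r^{-N},\qquad2^{-N-1}K\leq G\leq K .
\]
\end{lemma}

\begin{proof}
The function $G$ is continuous and vanishes on the parabolic boundary of $Q$. Let $t_0$ be the first time at which it reaches $K$, say at $v_0$. Put $\rho_0=\rho(v_0,t_0)$ and
\[
r:=f(v_0,t_0)^{-1/N}=\rho_0K^{-1/N}\leq\rho_0/4 .
\]
The cylinder $B_{2r}(v_0)\times[t_0-r^2,t_0]$ lies in $Q$. In it $\rho\geq\rho_0/2$ and $G\leq K$, so $f\leq2^Nr^{-N}$.

We claim that $h\leq Cr^{-2}$ in $B_r(v_0)\times[t_0-r^2,t_0]$. If $\gamma=-d$ this is the bound on $f$, since $N=2$. Otherwise, splitting the integral for $h$ at distance $r$ and using \eqref{eqn:elliptic},
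\[
h\leq Cr^{-N}r^{d+\gamma}+r^{-2}a\leq Cr^{-2}.
\]
So $g(y,s)=r^Nf(v_0+ry,t_0+r^2s)$ solves $\partial_sg=\tilde a\Delta g+\tilde hg$ in $B_1\times(-1,0]$, with $c\leq\tilde a\leq C$ and $0\leq\tilde h\leq C$. Moreover $0\leq g\leq2^N$ and $g(0,0)=1$. By the H\"older estimate, $g\geq\frac12$ in $B_\lambda\times(-\lambda^2,0]$ for some $\lambda(d,\gamma)$. This is the lower bound on $f$. The lower bound on $G$ follows from $\rho\geq\rho_0/2$.
\end{proof}

\begin{prop}\label{prop:normalized}
We have $f(0,\delta)+h(0,\delta)\leq C$.
\end{prop}

\begin{proof}
It suffices to show that $G\leq C$. Indeed, then $f(\cdot,\delta)\leq C$ in $B_{1/2}$, and $h(0,\delta)\leq C+4a(0,\delta)\leq C$.

Suppose first that $\gamma\geq-1-\frac d2$. If $4^N\leq K\leq\max G$, Lemma \ref{lem:concentration} gives $\mu_{\lambda r}(v_0,t_0)\geq c\lambda^N$ with $r\leq K^{-1/N}$. By Proposition \ref{prop:small} this forces $r\geq c$, so $K\leq C$.

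In the other case, apply Lemma \ref{lem:concentration} to each level $K_j=4^N2^{(N+2)j}$, $j\geq0$, that does not exceed $\max G$. The cylinders $Q_{K_j}$ are pairwise disjoint, because the values of $G$ on them lie in disjoint intervals. Each one satisfies
\[
\iint_{Q_{K_j}}f^{\frac{d+2}N}\,dvdt\geq c\,r^{-(d+2)}(\lambda r)^{d+2}=c\lambda^{d+2}.
\]
By Proposition \ref{prop:critical} there are at most $C$ such levels, so $\max G\leq C$.
\end{proof}

Only the scaling is left.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2) and (3)]
Let $f$ be as in the theorem, and fix $x\in\R^d$ and $t\in(0,T]$. The function $R\mapsto R^{-2}a_R(x,0)$ decreases continuously from $\infty$ to $0$. So there is $R>0$ with
\begin{align}\label{eqn:scale}
t\,a_R(x,0)=\delta R^2 .
\end{align}
Define
\[
\tilde f(v,s):=\frac t\delta\,R^{d+\gamma}f\Big(x+Rv,\frac t\delta s\Big),\qquad s\in[0,\delta].
\]
At corresponding points, $a[\tilde f]=\frac t{\delta R^2}a[f]$ and $h[\tilde f]=\frac t\delta h[f]$. Hence $\tilde f$ is a solution on $[0,\delta]$, and it is rapidly decaying if $f$ is. Equation \eqref{eqn:scale} says that $A(0)=1$ for $\tilde f$. Applying \eqref{eqn:elliptic} and Proposition \ref{prop:normalized} to $\tilde f$, we find
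\[
h(x,t)\leq\frac Ct,\qquad f(x,t)\leq\frac C{tR^{d+\gamma}},\qquad cR^2\leq t\,a(x,t)\leq CR^2 .
\]
This proves \eqref{eqn:universal}.

Since $a_R\leq MR^{-\beta}$, \eqref{eqn:scale} gives $R\leq C\ell(t)$. Hence $a(x,t)\leq C\ell(t)^2/t=CM\ell(t)^{-\beta}$. In the other direction,
\[
a(x,t)\geq c\,a_R(x,0)\geq cM(R+R_0+|x|)^{-\beta}\geq cM(\ell(t)+R_0+|x|)^{-\beta}.
\]
This proves \eqref{eqn:a bounds}. Inserting the lower bound in \eqref{eqn:universal} and using $Mt=\ell(t)^{2+\beta}$ gives \eqref{eqn:f bound}.
\end{proof}

\begin{remark}\label{rem:sharp}
By \eqref{eqn:weak} and \eqref{eqn:a bounds},
\begin{align}\label{eqn:trace}
\left|\int f(v,t)\phi\,dv-\int\fin\phi\,dv\right|\leq CM\ell(t)^2\|D^2\phi\|_{L^\infty}.
\end{align}
Taking for $\phi$ a cutoff function, we see that once $\ell(t)\geq R_0$, the ball $B_{C\ell(t)}$ holds mass at least $M/4$. Then $\sup_{B_{C\ell(t)}}f(\cdot,t)\geq cM\ell(t)^{-d}$ and $\sup h(\cdot,t)\geq c/t$. So every solution attains the rates in Theorem \ref{thm:main}, up to constants.
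\end{remark}

\section{Solutions starting from measures}\label{sec:existence}

We will use the following compactness property twice. Consider a family of solutions with bounded mass. Suppose that $f$, $a$, $1/a$ and $h$ are uniformly bounded on compact subsets of $\{t>0\}$, and that $|\frac d{dt}\int f\phi|\leq C\|\phi\|_{C^2}$ locally uniformly in $t>0$. Then $f$ is locally uniformly H\"older continuous. Split $f=\zeta f+(1-\zeta)f$ with a cutoff $\zeta(v)$. The contribution of $\zeta f$ to $a$ and $h$ is at least as regular as $f$. In the interior of $\{\zeta=1\}$, the contribution of $(1-\zeta)f$ is smooth in $v$, and it is Lipschitz in $t$ together with its $v$-derivatives. Repeated use of Schauder estimates bounds $D^k_vf$ and $\partial_tD_v^kf$ in local H\"older norms for every $k$. So a subsequence converges locally uniformly with these derivatives. The coefficients $a$ and $h$ converge too, since their kernels vanish at infinity.

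\begin{proof}[Proof of Corollary \ref{cor:existence}]
\emph{Step 1: Schwartz data.} Let $\fin\geq0$ be a Schwartz function. In this step constants may depend on $\fin$. For $\tau\in(0,1)$ set $f^\tau=\fin$ for $t\leq0$, and solve on successive intervals of length $\tau$ the linear, uniformly parabolic equation
\[
\partial_tf^\tau=\big(a[f^\tau(t-\tau)]+\tau\big)\Delta f^\tau+\kappa\,h[f^\tau(t-\tau)]\,f^\tau .
\]
It preserves the Schwartz class and the sign. It also preserves the mass, since it can be written in divergence form. We have $a[g]+h[g]\leq C(d,\gamma)(\|g\|_{L^1}+\|g\|_{L^\infty})$. So the maximum principle gives $f^\tau\leq2\|\fin\|_{L^\infty}$ up to the time
\[
T_0=\frac{c(d,\gamma)}{M+\|\fin\|_{L^\infty}}.
\]
On $[0,T_0]$ it also gives $f^\tau\leq C_ke^{C_kt}\la v^{-k}$ for every $k$, and $|f^\tau-\fin|\leq Ct$, uniformly in $\tau$. The diffusion coefficient is therefore locally bounded below, and it is bounded together with its gradient. The compactness argument above applies to this equation as well. Letting $\tau\to0$, we get a rapidly decaying solution of \eqref{eqn:iso} on $[0,T_0]$.

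By Lemma \ref{lem:qualitative}, $f(T_0)$ is a Schwartz function, so we can restart from it. The pieces join to a continuous weak solution, which is classical across the junction by interior regularity. For as long as this solution is defined, Theorem \ref{thm:main} gives $h\leq C/t$. By the maximum principle,
\[
\|f(t)\|_{L^\infty}\leq(t/T_0)^{C}\|f(T_0)\|_{L^\infty}\qquad\text{for }t\geq T_0 .
\]
The lengths of the successive steps are thus bounded below on bounded time intervals, and the solution is global.

\emph{Step 2: general data.} Choose non-negative Schwartz functions $\fin^n$ of mass $M$ converging narrowly to $\fin$, and let $f^n$ be the solutions from Step 1. If the open ball $B_{R_0}$ has $\fin$-measure greater than $M/2$, the same is true for $\fin^n$ when $n$ is large. So the $f^n$ satisfy \eqref{eqn:universal}--\eqref{eqn:f bound} with the same constants. By \eqref{eqn:weak}, the compactness property applies. A subsequence converges to a classical solution $f$ on $\R^d\times(0,\infty)$ that obeys the same bounds.

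Take in \eqref{eqn:trace} a function $0\leq\phi\leq1$ that vanishes on $B_R$, equals $1$ outside $B_{2R}$, and has $|D^2\phi|\leq CR^{-2}$. This shows that the $f^n(t)$ are tight, uniformly on bounded time intervals. Hence $f(t)$ has mass $M$, and \eqref{eqn:trace} passes to the limit. It follows that $f(t)\to\fin$ narrowly as $t\to0$.
\end{proof}

\end{document}
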